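\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\on}{\overline\nabla}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\odv}{\overline{\operatorname{div}}\,}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\EL}{\mathcal E}

\begin{document}

\title[Hsiung-Minkowski formulas and their converse]{Hsiung-Minkowski formulas in conformally flat manifolds and their converse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the weighted Hsiung-Minkowski formulas to arbitrary vector fields on locally conformally flat semi-Riemannian manifolds, in every codimension. For hypersurfaces, with weights polynomial in the unit normal, we show that conformal flatness is necessary once the third or a higher mean curvature occurs, and we classify the formulas. We deduce that the classical formulas characterize Einstein manifolds and spaces of constant curvature. An example on $\mathbb R^2\times\mathbb S^2$ shows that polynomial dependence cannot be dropped.
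\end{abstract}

\maketitle

\section{Introduction}\label{sec: intro}

The Hsiung-Minkowski formulas \cite{Hs} compare the integrals of two consecutive normalized mean curvatures of a closed hypersurface. Kwong \cite[Theorem 3.1]{Kw} proved the following weighted version. Let $\Sigma^m$ be a closed submanifold of a semi-Riemannian manifold $(M^n,g)$ of constant curvature, let $\mathcal L_Xg=2\alpha g$ along $\Sigma$, and let $f\in C^\infty(\Sigma)$. Then
\begin{equation}\label{eq: kwong}
\int_\Sigma\alpha f\sigma_k=\int_\Sigma f\sigma_{k+1}\cdot X-\frac1{(m-k)\binom mk}\int_\Sigma\langle T_k(\nabla f),X^T\rangle
\end{equation}
for $0\le k<m$, where $k$ is even unless $m=n-1$. Here $\sigma_{k+1}$ is normal-valued and $T_k$ is the Newton transformation.

Identities in general Riemannian manifolds were obtained by Al\'ias, de Lira and Malacarne \cite{ALM}, by Kwong, Lee and Pyo \cite{KLP}, and, for arbitrary $X$ and $k\le2$, by Albuquerque \cite{Al}; see also \cite{Gh}. They contain contractions of the second fundamental form with the ambient curvature or with $\on X$, and so depend on the principal directions. We ask which manifolds carry formulas in which the second fundamental form enters only through the mean curvatures, and what these formulas are.

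Let $H_j=H_j(\nu)$ be the unnormalized $j$-th mean curvature in the direction of a unit normal $\nu$, with $H_j=0$ for $j>m$. Let $P$ and $W$ be the Schouten and Weyl tensors of $M$, and put $p=n-m$. If $p\ge2$, $\Av$ denotes the average over the unit normals at a point. If $p=1$, it denotes evaluation at a given unit normal field.

\begin{theorem}\label{thm: main}
Let $M^n$, $n\ge3$, be a locally conformally flat semi-Riemannian manifold, $X$ any vector field on $M$, and $k\ge0$. Then every closed immersed semi-Riemannian submanifold $\Sigma^m$ satisfies
$$\int_\Sigma\Av L_k(X)=0,\qquad L_k(X)=\sum_{j=0}^{k+1}b_j(x,\nu)H_j.$$
The weights $b_j$ are given by \eqref{eq: weights}. They are polynomial in $\nu$ and depend only on $g$, $X$, $k$ and $m$. The first three are
\begin{align*}
b_{k+1}&=X\cdot\nu,\qquad b_k=\on_\nu X\cdot\nu-\frac{\odv X}{k+p},\\
b_{k-1}&=\frac12\Big(\on^2_{\nu,\nu}X\cdot\nu-\big(\tr P+(m-k)P(\nu,\nu)\big)X\cdot\nu\Big)-\frac{\on_\nu\odv X}{k+p}.
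\end{align*}
\end{theorem}

A special choice of $X$ gives back \eqref{eq: kwong}; see Section \ref{sec: const}. If $p\ge2$ and $k$ is odd, the average vanishes by symmetry. In $\mathbb R^n$ the proof reduces to the familiar expansion along parallel hypersurfaces (cf. \cite{MR}), and gradients of polynomials give McMullen's relations among the Minkowski tensors \cite{Mc}.

The main work of the paper is a converse for hypersurfaces, so let $m=n-1$. An \emph{integrand} is an expression $L=\sum_{j=0}^ma_j(x,\nu)H_j$ with smooth weights. It is \emph{polynomial} if the $a_j$ are polynomials in $\nu$ of bounded degree. It is \emph{null} if $\int_\Sigma L$ is stationary at every hypersurface under compactly supported variations. In a Riemannian manifold, an integrand whose integral vanishes over all small embedded spheres is null. In indefinite signature, where closed nondegenerate hypersurfaces need not exist, nullity is the natural substitute for an integral formula.

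\begin{theorem}\label{thm: class}
Let $L$ be a polynomial null integrand on a connected semi-Riemannian manifold $M^n$, $n\ge4$.
\begin{enumerate}
\item At every point where $W\ne0$, we have $a_j=0$ for all $j\ge3$.
\item If $a_m$ is linear in $\nu$ (for example, zero), then
$$L=Y\cdot\nu+\sum_{k=0}^{m-1}L_k(X_k)$$
for unique vector fields with $\odv Y=0$ and $X_k\otimes W=0$ for $k\ge2$. Conversely, every such sum is null.
\item If $M$ is simply connected and locally conformally flat, then $L$ is a finite sum
$$L=Y\cdot\nu+\sum_{k\ge0}L_k(X_k)+C L_*,\qquad \odv Y=0,\quad C\in\mathbb R.$$
Here $L_*$ is any fixed polynomial null integrand with $a_m=1$, and this term is omitted if there is none.
\end{enumerate}
\end{theorem}

In $\mathbb R^n$ one can take for $L_*$ the Gauss-Bonnet integrand $H_m$. The closest earlier result is that of Hug, Schneider and Schuster \cite{HSS}, who showed that McMullen's relations generate the linear relations among the Euclidean Minkowski tensors. Theorem \ref{thm: class} allows any smooth dependence on $x$, curved spaces and all signatures. It also shows that the curvature hypotheses in \cite{Kw} are necessary for hypersurfaces, even when $f=1$.

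\begin{corollary}\label{cor: converse}
Let $M^n$ be connected, $1\le k\le n-2$, $\alpha\in C^\infty(M)$, and let $X\not\equiv0$ be a vector field. Then $\alpha\sigma_k-\sigma_{k+1}X\cdot\nu$ is null if and only if $\mathcal L_Xg=2\alpha g$ and $M$ is Einstein (for $k=1$) or has constant curvature (for $k\ge2$).
\end{corollary}

One would like to remove the restrictions on the form of $L$. In the Riemannian case all but one of them hold automatically, and the remaining one is needed.

\begin{theorem}\label{thm: smooth}
\begin{enumerate}
\item Let $M^n$, $n\ge3$, be Riemannian, and let $F(x,\nu,A)$ be a smooth function which depends on the shape operator $A$ only through its eigenvalues. If $F$ is null, then $F=\sum a_jH_j$. If moreover $a_m$ is polynomial, then so are all the $a_j$.
\item On $\mathbb R^2\times\mathbb S^2$, where $W$ vanishes nowhere, there is a smooth integrand with $a_3\not\equiv0$ whose integral is zero over every closed two-sided immersed hypersurface.
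\end{enumerate}
\end{theorem}

We do not know whether examples as in (2) exist for $n\ge5$.

Section \ref{sec: prelim} contains the notation and three lemmas. Theorems \ref{thm: main} and \ref{thm: class} are proved in Section \ref{sec: main}, and the other statements in Section \ref{sec: app}.

\section{Preliminaries}\label{sec: prelim}

The connections of $M$ and $\Sigma$ are $\on$ and $\nabla$, and $X\cdot Y=g(X,Y)$. We set $R(X,Y)=[\on_X,\on_Y]-\on_{[X,Y]}$ and $R(X,Y,Z,Z')=R(X,Y)Z'\cdot Z$. The Schouten tensor is defined by $\Ric=(n-2)P+(\tr P)g$. Local conformal flatness is equivalent to
\begin{equation}\label{eq: lcf}
R(X,Y)=PX\wedge Y+X\wedge PY,\qquad(\on_XP)Y=(\on_YP)X,
\end{equation}
where $(X\wedge Y)Z=(Y\cdot Z)X-(X\cdot Z)Y$. The first equation says that $W=0$, and it implies the second if $n\ge4$.

Unit normals belong to $U=\{\nu\in TM:\nu\cdot\nu=1\}$. If all normals are timelike, we replace $g$ by $-g$. Let $A=A^\nu$ be the tangential part of $\on\nu$, and define $H_j$ and $T_j=T_j(\nu)$ by
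$$\det(I+tA)=\sum_jt^jH_j,\qquad\operatorname{adj}(I+tA)=\sum_jt^jT_j.$$
Then $T_j=H_jI-AT_{j-1}$, $\tr T_j=(m-j)H_j$ and $T_{-1}=T_m=0$. For a hypersurface, $\sigma_j=H_j/\binom mj$.

Polynomial identities in $A$ persist under complexification. In any signature we may therefore test them on $A=\operatorname{diag}(\lambda_i)$ in a complex orthonormal frame $\{e_i\}$. We write $H_j^{ir}$ for the $j$-th elementary symmetric function with $\lambda_i$ and $\lambda_r$ omitted, and $R_\nu=R(\cdot,\nu)\nu$.

\begin{lemma}\label{lem: newton}
On a hypersurface, for $j\ge1$,
$$(\dv T_j)(Y)=\sum_{i\ne r}H_{j-1}^{ir}R_{irr\nu}Y_i.$$
Moreover $\dv\dv T_j$ is a polynomial in $A$ of degree at most $j$, with coefficients polynomial in $\nu$. Its part of degree $j$ is
$$j\langle T_j,R_\nu\rangle-\sum_{i\ne r}\lambda_iH_{j-1}^{ir}R_{irir}.$$
\end{lemma}

\begin{proof}
Sum over repeated indices and put
$$\tau^{ir}_{hs}=\frac1{(j-1)!}\epsilon^{i\,r\,i_2\cdots i_j}_{h\,s\,h_2\cdots h_j}A_{i_2h_2}\cdots A_{i_jh_j},$$
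where $\epsilon$ is the generalized Kronecker symbol. The Codazzi equation $\nabla_iA_{rs}-\nabla_rA_{is}=R_{irs\nu}$ gives $(\dv T_j)_h=\frac12\tau^{ir}_{hs}R_{irs\nu}$. It also shows that $\nabla_h\tau^{ir}_{hs}$ is a polynomial of degree $j-2$ in $A$. Next,
$$\nabla_h(R_{irs\nu})=(\on_hR)_{irs\nu}+A_{hi}R_{r\nu s\nu}-A_{hr}R_{i\nu s\nu}+A_{he}R_{irse}.$$
Both claims follow, since $\tau^{ir}_{hs}A_{hi}=j(T_j)^r_s$, and $\tau^{ir}_{hs}=H^{ir}_{j-1}\epsilon^{ir}_{hs}$ for diagonal $A$.
\end{proof}

A polynomial on the unit pseudo-sphere of a nondegenerate space of dimension at least two is uniquely a sum of homogeneous harmonic polynomials. We define $\Av$ to be its constant term. This functional is invariant under isometries and kills divergences of polynomial tangent fields. Indeed, it is the usual average on a round sphere, and the other signatures follow by complexification.

For functions on $U$, let $D_w$ and $V_w$ be the horizontal and vertical derivatives in a direction $w$. On a polynomial in $\nu$, $D_w$ differentiates the coefficients covariantly and $V_w$ differentiates in $\nu$. We write $\nabla^h$ and $\nabla^v$ for the corresponding gradients and covariant derivatives projected to $\nu^\perp$. Thus $\nabla_e=\nabla^h_e+\nabla^v_{Ae}$ along a hypersurface. Put $\delta=\tr\nabla^h\nabla^v$ and $\Delta=\tr\nabla^v\nabla^v$. On harmonics of degree $l$, the operator $\Delta+n-1$ is multiplication by $-(l-1)(l+n-1)$.

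A complex vector or plane is \emph{isotropic} if $g$ vanishes on it. If a polynomial $h$ on $U_x$ has degree at most $l$, we denote by $[h]_l$ its part of degree $l$, restricted to the isotropic cone. This is equivalent to the harmonic component of degree $l$. A pair $(\nu,w)$ of complex vectors is \emph{admissible} if $\nu\cdot\nu=1$ and $w\cdot w=w\cdot\nu=0$.

\begin{lemma}\label{lem: alg}
Let $n\ge4$ and $x\in M$.
\begin{enumerate}
\item Let $h$ be a polynomial on $U_x$. Suppose $V_w^2h(\nu)=F(w,\nu)$ for all admissible pairs, where $F$ is a polynomial of degree at most $d$ in $\nu$, with part $F_d$ of degree $d$. Then $\deg h\le d+2$, and $V_w^2[h]_{d+2}(\zeta)=F_d(w,\zeta)$ for $\zeta,w$ in any isotropic plane. In particular $(d+1)(d+2)[h]_{d+2}(\zeta)=F_d(\zeta,\zeta)$.
\item Let $\rho$ be a polynomial which is not identically zero on the isotropic cone. If $\rho(\zeta)R(w,\zeta,w,\zeta)=0$ on every isotropic plane, then $W=0$ at $x$.
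\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $e=\max(\deg h,d+2)$ and let $\zeta,w$ span an isotropic plane. Choose an isotropic $\zeta'\perp w$ with $\zeta\cdot\zeta'=\frac12$. Then $(s\zeta+\zeta'/s,w)$ is admissible. Letting $s\to\infty$, we see that $V_w^2[h]_e(\zeta)$ is $F_d(w,\zeta)$ if $e=d+2$, and is zero otherwise. By continuity we may put $w=\zeta$. Every isotropic vector lies in an isotropic plane, so $e>d+2$ would give $[h]_e=0$, a contradiction.

(2) The connected group $SO(n,\mathbb C)$ is transitive on nonzero isotropic vectors. Moving $(\zeta,w)$ by this group and using analyticity, we get $R(w,\zeta,w,\zeta)=0$ on all isotropic planes. Only $W$ contributes to this expression. The Weyl tensors for which it vanishes form a proper $O(n,\mathbb C)$-invariant subspace, which is zero by irreducibility.
\end{proof}

On flat space of any signature, regard a trace-free symmetric $l$-tensor field $\rho$ as a function of $x$ and an isotropic vector $\zeta$. For $\zeta,w$ in an isotropic plane, define
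\begin{align*}
\mathcal AX&=\zeta\cdot D_\zeta^{l-1}X,\\
\mathcal B\rho&=l(l-1)D_w^2\rho-2(l-1)D_\zeta D_wV_w\rho+D_\zeta^2V_w^2\rho.
\end{align*}
By Euler's identity, the symbol of $\mathcal B$ at $\xi$ is
\begin{equation}\label{eq: symbol}
\rho\longmapsto V_\eta^2\rho(\zeta),\qquad\eta=(\xi\cdot\zeta)w-(\xi\cdot w)\zeta.
\end{equation}

\begin{lemma}\label{lem: bgg}
For $n\ge4$ and $l\ge2$, the local solutions of $\mathcal AX=0$ form a constant sheaf, and $\mathcal B\rho=0$ if and only if $\rho$ is locally of the form $\mathcal AX$.
\end{lemma}

\begin{proof}
On flat conformal space, the Bernstein-Gelfand-Gelfand sequence of a finite-dimensional irreducible representation of the conformal algebra is a resolution of the corresponding constant sheaf \cite{CSS}; see also \cite{Ca}. Take the highest weight $(l-1,1,0,\dots,0)$. By Kostant's theorem \cite{Ko}, the first three bundles have orthogonal highest weights $(1)$, $(l)$ and $(l,2)$, the last meaning $(l,2)\oplus(l,-2)$ if $n=4$. The first two operators have orders $l-1$ and $2$. By equivariance and multiplicity one, they are given by the projections of $\on^{l-1}X$ to $(l)$ and of $\on^2\rho$ to $(l,2)$.

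The first projection is $\mathcal A$. Up to a nonzero factor, $\mathcal B\rho$ is the contraction of $\on^2\rho$ with $(\zeta\wedge w)^{\otimes2}\otimes\zeta^{\otimes(l-2)}$, and these highest weight vectors span $(l,2)$. So $\mathcal B$ has the same kernel as the second projection.
\end{proof}

\section{Main results}\label{sec: main}

Let $G=I+\frac{t^2}2P$. Given $\nu\in U_x$, define a curve $\gamma(t)$, a unit vector field $N(t)$ along it and a function $c(t)$ by
\begin{equation}\label{eq: flow}
G\gamma'=N,\qquad N'=-tP\gamma'+tqN,\qquad c''-tqc'+qc=0,
\end{equation}
where $q=P\gamma'\cdot N$, $\gamma(0)=x$, $N(0)=\nu$, $c(0)=1$ and $c'(0)=0$. Primes denote covariant derivatives. These curves are suggested by the null geodesics of $-dt^2+g(G\,\cdot,G\,\cdot)$, a Lorentzian form of the Fefferman-Graham expansion of a conformally flat metric \cite{FG}. Along $\gamma$ put
$$u=\frac{GX\cdot N}{\det G},\qquad v=\frac{\odv X}{\det G}.$$
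On any semi-Riemannian manifold we define the weights of $L_k(X)$ by
\begin{equation}\label{eq: weights}
b_j=\text{the coefficient of $t^{k+1-j}$ in }\ c^{m-j}\Big(u-\frac{tv}{k+p}\Big).
\end{equation}
By induction from \eqref{eq: flow}, the coefficients of $t^r$ in $u$, $v$ and $c$ are polynomials in $\nu$ of degrees at most $r+1$, $r$ and $r$. At $t=0$ we have $\gamma''=N'=0$, $N''=-P\nu+P(\nu,\nu)\nu$ and $c''=-P(\nu,\nu)$. This gives the three weights displayed in Theorem \ref{thm: main}.

Let $S$ be the bundle of unit normals of $\Sigma$, with the product of the base and fibre volume densities. If $p=1$, identify $S$ with $\Sigma$ by the given normal.

\begin{proposition}\label{prop: div}
Suppose \eqref{eq: lcf} holds, and let $\Theta=t^{p-1}\det(cI+tA^\nu)$. Then, locally on $S$ and for small $t$,
\begin{equation}\label{eq: div}
\partial_t(u\Theta)-v\Theta=\dv_SZ_t.
\end{equation}
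The Taylor coefficients of the vector field $Z_t$ are globally defined, polynomial in $\nu$, linear in $X$, and determined locally by $\Sigma$ and $X$.
\end{proposition}

\begin{proof}
Vary $\nu$ along a curve in $S$ with parameter $s$. Put $J=\partial_s\gamma$, $E=GJ$ and $\beta=PJ\cdot N$. The second equation of \eqref{eq: lcf} gives $(PJ)'=\on_s(P\gamma')$, and hence
$$E'=\on_sN+tPJ.$$
Since $P$ and $G$ are symmetric and commute, it follows that $(E\cdot N)'=tq\,E\cdot N$. Thus $E\perp N$ for all $t$, and $E'\cdot N=t\beta$. Differentiating again,
$$E''=t\on_s(qN)+R(\gamma',J)N+PJ.$$
Now $J\cdot N=-t^2\beta/2$ and $\gamma'\cdot N=1-t^2q/2$, so \eqref{eq: lcf} gives
$$R(\gamma',J)N+PJ=\beta(N-t^2P\gamma')-q(E-t^2PJ).$$
Therefore $E''\equiv tqE'-qE+t\beta N'$ modulo $N$. For the induced derivative $\dot E=E'-t\beta N$ on $N^\perp$, this reads
$$\ddot E-tq\dot E+qE=0.$$
The scalar equation has the solutions $c$ and $t$. So $E=cE(0)+t\dot E(0)$ in a parallel frame of $N^\perp$. The horizontal lift of $e\in T\Sigma$ gives $E=(cI+tA^\nu)e$, and a vertical vector $\eta$ gives $E=t\eta$. For the fields $J_i$ arising from a suitably oriented orthonormal frame of $S$, and any vector $Y$, we obtain
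$$\vol(Y,J_1,\dots,J_{n-1})=\frac{GY\cdot N}{\det G}\,\Theta.$$

Apply Cartan's formula to $\iota_X\vol$ and the maps $\Phi_t(\nu)=\gamma(t)$. The result is \eqref{eq: div}, with $Z_t$ dual to the $(n-2)$-form $\vol(X,\gamma',d\Phi_t\,\cdot,\dots,d\Phi_t\,\cdot)$. This field does not depend on the local orientation, and it has the stated properties by \eqref{eq: flow}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
The coefficient of $t^{k+p-1}$ in \eqref{eq: div} gives $(k+p)L_k(X)=\dv_SZ$ with $Z$ polynomial in $\nu$. If $p\ge2$, split $Z$ using the normal connection. The average kills the vertical divergence and commutes with parallel transport. Hence $(k+p)\Av L_k(X)$ is the divergence on $\Sigma$ of the averaged horizontal part of $Z$. The divergence theorem completes the proof. It applies equally to a nonclosed $\Sigma$ which meets the support of $X$ in a compact set.
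\end{proof}

\begin{remark}\label{rem: null}
For hypersurfaces, $L_0(X)$ and $L_1(X)$ are null in every $M$. To see this, apply the same Cartan formula to the normal geodesics, with $G=I$ and the area element $1+tH_1+t^2\big(H_2-\frac12\Ric(\nu,\nu)\big)+O(t^3)$ in place of $\Theta$. The coefficients of $1$ and $t$ are $L_0(X)$ and $2L_1(X)$.
\end{remark}

For the rest of this section $m=n-1$. Define $\EL(L)$ by writing the first variation of $\int_\Sigma L$ with normal speed $\varphi$ as $\int_\Sigma\varphi\,\EL(L)$. The condition $\EL(L)=0$ is closely related to the kernel theorem for valuations of Bernig and Br\"ocker \cite{BB}. We need its three leading terms explicitly.

\begin{proposition}\label{prop: EL}
Let $n\ge3$ and $L=\sum_{j\le K}a_jH_j$, where $K\le m$. Then $\EL(L)$ is a polynomial in $A$ with coefficients on $U$. Put $a=a_K$ and $y=\nabla^va$. If $L$ is null, then
\begin{align}
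(\Delta+m)a&=0&&\text{if }K<m,\label{eq: E1}\\
K(\Delta+m)a_{K-1}+(m-2K)\delta a+m(K+1)D_\nu a&=0&&\text{if }K\ge1.\label{eq: E2}
\end{align}
If also $K\ge2$, then for every isotropic $w\perp\nu$,
\begin{equation}\label{eq: E3}
\begin{split}
&D_w^2a-2D_wV_wa_{K-1}+V_w^2a_{K-2}\\
&\qquad=(1-\theta)\Gamma(w)-KaR(w,\nu,w,\nu)-\theta\Ric(w,\nu)\,y\cdot w.
\end{split}
\end{equation}
Here $\theta=2(m-K)/(m-2)$, with $\theta=0$ if $K=m$, and
$$\Gamma(w)=a\Ric(w,w)-aR(w,\nu,w,\nu)+R(w,y,w,\nu).$$
Conversely, if $K=m$ and \eqref{eq: E2}, \eqref{eq: E3} hold, then $\EL(L)$ is a multiple of $H_{m-1}$ plus terms of lower degree in $A$.
\end{proposition}

\begin{proof}
The variations of $\nu$, $A$ and $dS$ are $-\nabla\varphi$, $-\nabla^2\varphi-\varphi(A^2+R_\nu)$ and $\varphi H_1dS$. Put $Y_j=\nabla^va_j-\nabla^ha_{j+1}$. Integrating by parts and using $AT_{j-1}=H_jI-T_j$, we get
\begin{equation}\label{eq: EL}
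\begin{split}
\EL(L)=\sum_j\Big(&(D_\nu a_j+ja_{j-1})H_j+\dv(T_jY_j)\\
&-\dv(a_j\dv T_{j-1})-a_j\langle T_{j-1},R_\nu\rangle\Big),
\end{split}
\end{equation}
where
$$\dv(T_jY_j)=\langle T_j,\nabla^hY_j\rangle+\langle AT_j,\nabla^vY_j\rangle+(\dv T_j)(Y_j).$$
By Lemma \ref{lem: newton} this is a polynomial in $A$, whose curvature terms have degree at most $K-1$. Every triple $(x,\nu,A)$ occurs on some hypersurface, so each homogeneous part vanishes if $L$ is null.

At $A=I$, the part of degree $K+1$ is $\binom{m-1}K(\Delta+m)a$. The part of degree $K$ is $\frac1m\binom mK$ times the left side of \eqref{eq: E2}, because $\tr\nabla^v\nabla^ha=\delta a-mD_\nu a$.

The part of degree $K-1$ is $\langle T_{K-1},B\rangle$ plus curvature terms, where $B$ is the symmetric part of $\nabla^hY_{K-1}-\nabla^vY_{K-2}$ plus a multiple of the metric. Thus $-B(w,w)$ is the left side of \eqref{eq: E3}. Let $\mathcal J\subset\{1,\dots,m\}$ have $m-K+1$ elements. By Lemma \ref{lem: newton}, the coefficient of $\prod_{i\notin\mathcal J}\lambda_i$ in $\EL(L)$ is
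$$\sum_{r\in\mathcal J}\Big(B_{rr}-KaR_{r\nu r\nu}+\sum_{i\in\mathcal J}R_{irr\nu}y_i+\sum_{i\notin\mathcal J}(aR_{irir}-R_{irr\nu}y_i)\Big).$$
This equals $\sum_{r\in\mathcal J}C(e_r)-\sum_{i,r\in\mathcal J}Q_{ir}$, where
\begin{align*}
C(w)&=B(w,w)-KaR(w,\nu,w,\nu)+\Gamma(w),\\
Q_{ir}&=aR_{irir}-R_{irr\nu}y_i-R_{rii\nu}y_r.
\end{align*}
Subtract the equations for $\mathcal J'\cup\{1\}$ and $\mathcal J'\cup\{2\}$, and average over all $\mathcal J'\subset\{3,\dots,m\}$ with $m-K$ elements. This gives
$$C(e_1)-C(e_2)=\theta\sum_{i=1}^m(Q_{i1}-Q_{i2}).$$
Since $\sum_iQ_{ir}=\Gamma(e_r)+\Ric(e_r,\nu)y_r$, the quadratic form
$$C(w)-\theta\big(\Gamma(w)+\Ric(w,\nu)\,y\cdot w\big)$$
takes the same value on any two orthonormal vectors of $\nu^\perp$. It is therefore a multiple of the metric, which is \eqref{eq: E3}.

If $K=m$, the part of degree $m+1$ is zero, the part of degree $m$ is a multiple of $H_m$, and the part of degree $m-1$ is $\langle T_{m-1},C\rangle$. This proves the last assertion.
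\end{proof}

For polynomial weights these are polynomial tensor identities in $\nu$. They extend to the complex quadric, so \eqref{eq: E3} holds for all admissible pairs.

\begin{proof}[Proof of Theorem \ref{thm: class}]
(1) Work on the open set where $W\ne0$. Let $K$ be the largest index with $a_K\not\equiv0$ there, and suppose $K\ge3$. Let $l$ be the maximal degree of $a_K$ and $\rho=[a_K]_l$. If $K<m$, then $l=1$ by \eqref{eq: E1}. By \eqref{eq: E2}, $a_{K-1}$ has degree at most $l+1$. The part of $y$ of degree $l+1$ is $-l\rho\,\nu$. Hence \eqref{eq: E3} has the form of Lemma \ref{lem: alg}(1), with $h=a_{K-2}$, $d=l+2$ and
$$F_d(w,\zeta)=-\Lambda\,\rho(\zeta)R(w,\zeta,w,\zeta),\qquad\Lambda=K+(1-\theta)(l+1).$$
As $F_d(\zeta,\zeta)=0$, the lemma gives $[h]_{d+2}=0$, and then $F_d=0$ on all isotropic planes. But
$$\Lambda=m+l+1\quad\text{if }K=m,\qquad\Lambda=\frac{(K-2)(m+2)}{m-2}\quad\text{if }K<m.$$
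So $\Lambda>0$, and Lemma \ref{lem: alg}(2) gives $W=0$ wherever $\rho\ne0$. This is a contradiction.

(2) If $X\otimes W=0$, then $L_k(X)$ is null. Indeed, $\EL(L_k(X))$ vanishes over $\{X\ne0\}$ by Proposition \ref{prop: div}, and trivially off the support of $X$. These two sets have dense union. Also $\EL(Y\cdot\nu)=\odv Y$ by \eqref{eq: EL}. With Remark \ref{rem: null}, this shows that all the stated sums are null.

Now let $a_K$ be the highest nonzero weight of $L$. By \eqref{eq: E1} or by hypothesis, $a_K=X\cdot\nu$ for a unique $X$. By (1), $X\otimes W=0$ if $K\ge3$. For $K\ge1$, subtracting the null integrand $L_{K-1}(X)$ lowers $K$. Existence and uniqueness follow by induction.

(3) Suppose $a_m$ has degree at most $l$, where $l\ge2$, and let $\rho=[a_m]_l$. Take a chart with $g=e^{2\psi}g_0$ and $g_0$ flat. Then $A=e^{-\psi}(A_0+d\psi(\nu_0)I)$ and $dS=e^{m\psi}dS_0$. So $L$ is also a polynomial null integrand for $g_0$, with the same top weight. We compute with $g_0$.

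Since $[\delta a_m]_{l+1}=-lD_\zeta\rho$, equation \eqref{eq: E2} with $K=m$ gives $\deg a_{m-1}\le l+1$ and $[a_{m-1}]_{l+1}=\frac1lD_\zeta\rho$. Apply Lemma \ref{lem: alg}(1) to \eqref{eq: E3}, now with $d=l$ and
$$F_l=-D_w^2\rho+\tfrac2lD_wV_wD_\zeta\rho.$$
It gives $[a_{m-2}]_{l+2}=D_\zeta^2\rho/(l(l+1))$ and then, as $V_wD_\zeta=D_\zeta V_w+D_w$,
\begin{equation}\label{eq: B}
0=V_w^2D_\zeta^2\rho-l(l+1)F_l=\mathcal B\rho.
\end{equation}

The weight $b_m$ of $L_{m+l-2}(X)$, formed with $g$, has degree at most $l$. Put $\mathcal SX=[b_m]_l$. By \eqref{eq: weights}, in the chart we have $\mathcal SX=\mathcal A(hX)+\mathcal RX$, where $h$ is a positive function and $\mathcal R$ has order at most $l-2$. We claim that $\mathcal R=0$.

By \eqref{eq: B} applied to $L_{m+l-2}(X)$, we have $\mathcal{BS}=0$, and hence $\mathcal{BR}=0$. Let $r(\xi,\zeta)$ be the principal symbol of $\mathcal R$ at a point, applied to a fixed vector, and let $\Pi$ be an isotropic plane. By \eqref{eq: symbol}, the second derivative of $r(\xi,\cdot)|_\Pi$ along $\Pi\cap\xi^\perp$ vanishes for generic $\xi$. As $r$ is homogeneous of degree $l$ in $\zeta$, it is divisible by $(\xi\cdot\zeta)^{l-1}$ on $\mathbb C^n\times\Pi$. Its degree in $\xi$ is at most $l-2$, so $r=0$. This proves the claim.

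By \eqref{eq: B} and Lemma \ref{lem: bgg}, the equation $\mathcal SX=\rho$ is locally solvable, and the kernel of $\mathcal S$ is a locally constant sheaf. Since $M$ is simply connected, the local solutions continue to a global one. Subtracting $L_{m+l-2}(X)$ lowers the degree of $a_m$.

After finitely many steps $a_m=X\cdot\nu+C(x)$, and we subtract $L_{m-1}(X)$. Then \eqref{eq: E2} says that the linear function $dC(\nu)$ lies in the range of $\Delta+m$. This forces $C$ to be constant. Subtract $CL_*$ and apply (2).
\end{proof}

\section{Examples and applications}\label{sec: app}

\subsection{Spaces of constant curvature}\label{sec: const}
If $M$ has constant curvature $\kappa$, then $G=1+\kappa t^2/4$, $c=1-\kappa t^2/4$, and $\gamma$ is a reparametrized geodesic. For a hypersurface of flat space, Theorem \ref{thm: main} reads
$$(k+1)\sum_{r=0}^{k+1}\frac1{r!}\int_\Sigma H_{k+1-r}\,\nu\cdot D_\nu^rX=\sum_{r=0}^k\frac1{r!}\int_\Sigma H_{k-r}\,D_\nu^r\,\odv X.$$

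We now recover \eqref{eq: kwong} for any $\kappa$ and $p$. Let $Z$ be a tangent field supported in a small embedded piece of $\Sigma$. Extend it to a field $X$ by parallel transport along the normal geodesics. Then $u=0$. In the notation of Proposition \ref{prop: div}, $(\on_sX)'=R(\gamma',J)X$ is a multiple of $N$. It follows that $\odv X=G\tr\big((cI+tA^\nu)^{-1}\nabla Z\big)$, and so
$$v\det(cI+tA^\nu)=G^{1-n}\sum_{k=0}^{m-1}c^{m-1-k}t^k\langle T_k(\nu),\nabla Z\rangle.$$
Applying Theorem \ref{thm: main} to this piece for $k=0,1,\dots$ in turn, we obtain $\int_\Sigma\langle\Av T_k(\nu),\nabla Z\rangle=0$. A partition of unity extends this to all $Z$. For even $k$, $\Av(\nu^{\otimes k})$ is a positive multiple of a symmetric power of the normal metric. So $\Av T_k(\nu)$ is a positive multiple of the tensor $T_k$ of \cite{Kw}. Taking for $Z$ the tangential part of a conformal field along $\Sigma$, multiplied by $f$, gives \eqref{eq: kwong}.

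\subsection{The converse of the classical formulas}

\begin{proof}[Proof of Corollary \ref{cor: converse}]
The conditions are sufficient by the divergence formula of \cite[Proposition 3.1]{Kw}. For necessity put $K=k+1$. After normalization,
$$a=a_K=X\cdot\nu,\qquad a_{K-1}=-\frac{n-K}K\alpha,\qquad a_{K-2}=0.$$
Equation \eqref{eq: E2} becomes
$$K(m+2)\,\on_\nu X\cdot\nu=m(n-K)\alpha-(m-2K)\odv X.$$
So $\on_\nu X\cdot\nu$ is independent of $\nu$ and equals $\frac1n\odv X$. Substituting back shows that it equals $\alpha$, that is, $\mathcal L_Xg=2\alpha g$.

A conformal field satisfies $\on^2_{w,w}X=R(w,X)w+2\,d\alpha(w)w$ for isotropic $w$. Since $y=X-a\nu$, equation \eqref{eq: E3} becomes
\begin{multline*}
(2-\theta)R(w,X,w,\nu)-(K+2-2\theta)aR(w,\nu,w,\nu)\\
+(1-\theta)a\Ric(w,w)-\theta\Ric(w,\nu)\,X\cdot w=0.
\end{multline*}
At points where $X\ne0$, the Weyl tensor contributes nothing. For $K\ge3$ this follows from Theorem \ref{thm: class}(1). For $K=2$, either $n=3$ or $\theta=2$. Inserting the first formula of \eqref{eq: lcf}, we get
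$$(n-K)\big((X\cdot\nu)P(w,w)+2(X\cdot w)P(w,\nu)\big)=0.$$
This is linear in $\nu$, and unit vectors span $w^\perp$, so we may put $\nu=w$. Thus $(X\cdot w)P(w,w)=0$ on the isotropic cone, which is irreducible. Hence $P$ is a multiple of $g$ wherever $X\ne0$.

A conformal field on a connected manifold of dimension at least three is determined by its $2$-jet at one point. So $\{X\ne0\}$ is dense. The result follows from Schur's lemma, together with $W=0$ when $k\ge2$.
\end{proof}

\subsection{Non-polynomial integrands}

\begin{proof}[Proof of Theorem \ref{thm: smooth}]
(1) We use the standard rank-one argument for null Lagrangians (cf. \cite{BCO}). The fourth derivatives of a graph enter the Euler-Lagrange equation linearly and can be prescribed freely at a point. Hence $\partial_A^2F(\xi\otimes\xi,\xi\otimes\xi)=0$ for all $\xi$. So $F$ is affine in each principal curvature. Being symmetric, it has the form $\sum a_jH_j$.

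For $j<m$, evaluate the part of \eqref{eq: EL} of degree $j+1$ at $A=I$. It expresses $(\Delta+m)a_j$ through the weights $a_i$ with $i>j$ and their derivatives, with polynomial coefficients. Expanding in spherical harmonics, we find by downward induction that all the $a_j$ are polynomial if $a_m$ is.

(2) We construct a complex integrand and take its real part. Using the coordinates of $\mathbb R^2$, put $z=x_1+ix_2$, $\mu=\nu_1+i\nu_2$ and $w_\pm=w_1\pm iw_2$. For odd $l=2r+1$ let $h_l(z)=z^{2r}/(8^rr!)$, so that $h_1''=0$ and $h_{l+2}''=\frac l4h_l$. Summing over odd $l\ge1$, define the entire functions
\begin{align*}
a_3&=\sum l(l+1)(l+2)h_l\,\bar\mu^l,\\
a_2&=\sum(l+1)h_l'\big((l+2)\mu\bar\mu^l-2l\bar\mu^{l-1}\big),\\
a_1&=\tfrac14\sum l(l+4)h_l\,\mu^2\bar\mu^{l+2},
\end{align*}
and let $L=a_3H_3+a_2H_2+a_1H_1$.

Equation \eqref{eq: E2} with $K=m=3$ is $(\Delta+3)a_2=(\delta-4D_\nu)a_3$. It holds term by term, because
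\begin{align*}
(\Delta+3)(\mu\bar\mu^l)&=4l\bar\mu^{l-1}-l(l+4)\mu\bar\mu^l,\\
(\Delta+3)\bar\mu^{l-1}&=(4-l^2)\bar\mu^{l-1},\\
(\delta-4D_\nu)(h_l\bar\mu^l)&=h_l'\big(2l\bar\mu^{l-1}-(l+4)\mu\bar\mu^l\big).
\end{align*}
For \eqref{eq: E3}, note that $D_w=w_+\partial_z$ and $V_w=w_+\partial_\mu+w_-\partial_{\bar\mu}$ on these functions. For admissible pairs,
$$\Ric(w,w)=-w_+w_-,\qquad R(w,\nu,w,\nu)=-w_+w_--\tfrac14(w_+\bar\mu-w_-\mu)^2.$$
Moreover $\nabla^v\bar\mu^l\equiv-l\bar\mu^l\nu$ modulo vectors tangent to $\mathbb R^2$, on which $R$ vanishes. Using $h_{l+2}''=\frac l4h_l$ on the left, both sides of \eqref{eq: E3} become
$$\sum l(l+1)(l+2)h_l\,\bar\mu^l\Big((l+3)w_+w_-+\frac{l+4}4(w_+\bar\mu-w_-\mu)^2\Big).$$
By Proposition \ref{prop: EL}, therefore,
$$\EL=\EL(L)=bH_2+\langle B,A\rangle+e,$$
where $b$, $e$ and the symmetric form $B$ depend only on $(x,\nu)$.

We remove these three terms without changing $a_3$. By the symmetry of second variations, the linearization of $\EL$ is formally self-adjoint. Its terms of positive order are $-\langle\partial_A\EL,\nabla^2\varphi\rangle-\nabla^v\EL\cdot\nabla\varphi$. Hence, on every hypersurface,
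\begin{equation}\label{eq: helm}
\dv(\partial_A\EL)=\nabla^v\EL.
\end{equation}
The quadratic part of \eqref{eq: helm} in $A$ is $T_2\nabla^vb=0$. So $b=b(x)$, and subtracting $\frac12bH_1$ from $L$ reduces us to the case $b=0$.

The linear part of \eqref{eq: helm} at $A=\xi\otimes\xi$ now gives $(\nabla^v_\xi B)(\xi,\eta)=(\nabla^v_\eta B)(\xi,\xi)$. Thus $\nabla^vB$ is totally symmetric, and $B$ is a closed $T_xM$-valued $1$-form on $U_x=\mathbb S^3$. Write $B=d\Psi$ with $\Psi$ of mean zero, and put $a=\Psi\cdot\nu$. Then $B=\nabla^v\nabla^va+aI$. By \eqref{eq: EL}, subtracting $aH_0$ reduces us to the case $B=0$.

Finally, \eqref{eq: helm} gives $e=e(x)$. Integrating in $x_1$, write $e=\odv Y$ and subtract $Y\cdot\nu$. The resulting integrand is null.

Let $\phi_s$ be the rotation of $\mathbb R^2$ by the angle $s$, so that $\phi_s^*a_3=e^{-is}a_3$. Replace $L$ by $\frac1{2\pi}\int_0^{2\pi}e^{is}\phi_s^*L\,ds$. This integrand is null, has the same $a_3$, and satisfies $\phi_s^*L=e^{-is}L$. For any closed two-sided $\Sigma$, nullity now gives
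$$\int_\Sigma L=\int_{\phi_s\Sigma}L=e^{-is}\int_\Sigma L$$
for all $s$, so the integral vanishes. The real part of $a_3$ equals $6\nu_1$ at $z=0$, so it is not identically zero.
\end{proof}

\end{document}
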